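\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Uniform torsion in boundary coinvariants]{Uniform Torsion in Boundary Coinvariants and K-theory for $p$-adic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\newcommand{\Ab}{{\mathbb A}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
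\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\G}{{\Gamma}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\1}{{\bf 1}}

\begin{document}

\begin{abstract}
Let $k$ be a $p$-adic field with residue field of order $q$, let $\G$ be a congruence lattice in $\SL_{n+1}(k)$, $n\ge2$, and let $\Omega$ be the Furstenberg boundary. It is proved that the order of the class $[\1]$, in $H_0(\G;C(\Omega,\ZZ))$ and in $K_0(C(\Omega)\rtimes\G)$, divides an explicit integer which depends only on $k$. If $\G<\SL_3(\QQ_p)$ is torsion free and defined over $\QQ$, with $p$ odd, the order is $p-1$ times a divisor of $24$. Under a local condition at $2$ and $3$ it is exactly $p-1$, whatever the covolume.

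No such bound exists for buildings of type $\widetilde B_2$. Every positive integer divides the order of $[\1]$ for some congruence subgroup of $\SU_4(\ZZ[i,1/p])$, where $p\equiv3\pmod4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the order of the identity class for boundary actions on affine buildings. Let $G$ be the group of rational points of a simply connected, absolutely almost simple group over a $p$-adic field $k$ with residue field of order $q$. Let $\G$ be a torsion free lattice in $G$ and let $\Omega$ be the Furstenberg boundary. G.~Robertson \cite{R1} proved that the class $[\1]$ of the constant function is a torsion element of $\Omega_\G=H_0(\G;C(\Omega,\ZZ))$, and therefore of the $K_0$ group of the algebra $\cA_\G=C(\Omega)\rtimes\G$. He asked for its exact order. In type $\widetilde A_2$ the algebra $\cA_\G$ is classified by its K-groups and this class \cite{RS}.

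The upper bounds of \cite{R0,R1} are proportional to the covolume of $\G$. For $G=\SL_2(k)$ this is the true size: the order is $(q-1)n_\fs$, where $n_\fs$ counts the orbits of vertices of one type. The same formula was suggested in \cite{R1} for $\SL_3(k)$, on the evidence of groups with $n_\fs=1$. For groups acting simply transitively on the vertices of an $\widetilde A_2$ building, Robertson and Steger \cite{RS} conjectured that the order is $(q-1)/\gcd(q-1,3)$, and special families are treated in \cite{Vd,KR}.

We show that for congruence lattices in $\SL_{n+1}(k)$, $n\ge2$, the covolume can be removed from the bound altogether. The order of $[\1]$ divides an integer which depends only on $k$. If the lattice is defined over $\QQ$ and $p$ is odd, the order divides $24(p-1)$. If also $n=2$, it is a multiple of $p-1$, and we obtain the exact value $p-1$ for infinite towers of lattices.

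This behaviour is not a general consequence of higher rank. The quasi-split group $\SU_4$ has a building of type $\widetilde B_2$, and we prove that the order of $[\1]$ is unbounded on its congruence lattices. Along suitable towers it grows at least like the cube root of the covolume.

The proof of the uniform bound uses two primes. At $p$, an invariant distribution on the boundary with values in $\ZZ/M\ZZ$ produces an $M$-th root of a line bundle on the quotient of Drinfeld's space by $\G$. The tool is the multiplicative integral of Drinfeld and van der Put, developed in higher dimension in \cite{Gek,Geh}. By $p$-adic uniformization \cite{Va,RZ}, the quotient is a unitary Shimura variety. Modulo an inert prime $r$, this variety contains the supersingular Fermat curves of Vollaard and Wedhorn \cite{Vo,VW}. Their degree does not depend on the level, and this restricts $M$. Automorphic bundles on these curves were studied, for Picard modular surfaces, by de Shalit and Goren \cite{dSG}.

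Roots of the canonical bundle of a ball quotient appear in the work of Hill \cite{Hi} and of Stover and Toledo \cite{ST}. For lattices of the first kind they find roots of every order on suitable finite covers. Hill also discusses the obstruction for congruence subgroups of the second kind, in connection with an abelian congruence subgroup property. No such property is used here.

Section \ref{statement} states the uniform bound, and Sections \ref{proof} and \ref{curves} prove it. Section \ref{rank2} contains the exact values in type $\widetilde A_2$ and the unbounded orders in type $\widetilde B_2$. Section \ref{ktheory} gives the consequences for $\cA_\G$, with examples.

\section{Uniform Torsion in Boundary Coinvariants}\label{statement}

Suppose that a group $\G$ acts on a compact totally disconnected space $Y$. Write $Y_\G=H_0(\G;C(Y,\ZZ))$, and let $\ord(\G,Y)$ be the order of $[\1]$ in $Y_\G$. Infinite order is recorded as $0$.

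\begin{lemma}\label{formal}
If there is a continuous $\G$-map $Y\to Y'$, then $\ord(\G,Y)$ divides $\ord(\G,Y')$. If $\G'$ has finite index $j$ in $\G$, then $\ord(\G,Y)$ divides $\ord(\G',Y)$, which divides $j\cdot\ord(\G,Y)$.
\end{lemma}

\begin{proof}
The natural maps $Y'_\G\to Y_\G$ and $Y_{\G'}\to Y_\G$ preserve $[\1]$. The transfer $Y_\G\to Y_{\G'}$ sends $[\1]$ to $j[\1]$.
\end{proof}

Let $k$ be a finite extension of $\QQ_p$, let $N=n+1\ge3$ and let $G=\SL_N(k)$. The boundary $\Omega$ is the space of complete flags in $k^N$. It maps onto the space $\cP$ of hyperplanes in $k^N$.

A lattice $\G$ in $G$ is cocompact and has finite abelianization. By the theorem of Margulis \cite{Ma} it is arithmetic, and so it arises from the following data.
\begin{itemize}
\item A totally real number field $F$, and a totally imaginary quadratic extension $E$ of $F$.
\item A central simple $E$-algebra $D$ of degree $N$, with a positive involution $*$ of the second kind.
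\item A place $\fp$ of $F$ which splits in $E$, and a place $w$ of $E$ above $\fp$, with $E_w=k$ and $D_w=M_N(k)$.
\end{itemize}
The $F$-group $\bG=\SU(D,*)$ satisfies $\bG(F_\fp)=G$. Let $\Ab^\fp$ be the ring of finite ad\`eles of $F$ away from $\fp$. Then $\G$ is commensurable with $\bG(F)\cap K$ for each compact open subgroup $K$ of $\bG(\Ab^\fp)$. We say that $\G$ is {\it defined over $F$}. It is a {\it congruence lattice} if it contains one of the groups $\bG(F)\cap K$.

\begin{definition}\label{admissible}
A prime number $r\ne p$ is {\it admissible} for $\G$ if it has the following two properties.
\begin{itemize}
\item[(a)] It is unramified in $E$, and some place $u$ of $F$ with $F_u=\QQ_r$ is inert in $E$.
\item[(b)] The algebra $D\otimes\QQ_r$ is a product of matrix algebras over fields. It has a $*$-stable maximal order $O_r$ such that $\G\supseteq\bG(F)\cap K_rK^r$. Here $K_r=\bG(F\otimes\QQ_r)\cap O_r$, and $K^r$ is some compact open subgroup away from $\fp$ and $r$.
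\end{itemize}
\end{definition}

For a congruence lattice, (b) holds for all but finitely many $r$.

Let $w_1(k)$ be the number of roots of unity in $k$. It is $q-1$ times a power of $p$. For a number field or $p$-adic field $L$, let $w_2(L)$ be the largest integer $g$ such that $\Gal(L(\zeta_g)/L)$ is killed by $2$. Every other integer with this property divides $w_2(L)$. Thus $w_2(F)$ divides $w_2(k)$. For example, $w_2(\QQ)=24$, and $w_2(\QQ_p)=p^2-1$ if $p\ge5$.

\begin{theorem}\label{main}
Let $\G$ be a congruence lattice in $\SL_{n+1}(k)$, $n\ge2$, defined over $F$. Let $Y$ be $\Omega$ or $\cP$.
\begin{itemize}
\item[(1)] If $r$ is admissible for $\G$, then $\ord(\G,Y)$ divides $w_1(k)(r^2-1)$.
\item[(2)] The order $\ord(\G,Y)$ divides $w_1(k)w_2(F)$, and hence it divides $w_1(k)w_2(k)$.
\item[(3)] The order $\ord(\G,\cP)$ is a multiple of $q-1$, and $\ord(\G,\Omega)$ is a multiple of $(q-1)/\gcd(q-1,(n+1)!)$.
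\end{itemize}
\end{theorem}

\begin{remark}
If a lattice has index $j$ in a congruence lattice, Lemma \ref{formal} gives the same upper bounds multiplied by $j$. Serre's conjecture on the congruence subgroup problem, together with \cite{PrR}, predicts that every lattice in $G$ is a congruence lattice. This is known if $D=M_N(E)$ and $N\ge4$ \cite[Section 9.5]{PR}.
\end{remark}

\begin{remark}
The theorem leaves the order undetermined by a bounded factor in general. It says nothing about local fields of positive characteristic or about exotic $\widetilde A_2$ buildings.
\end{remark}

\begin{corollary}\label{rational}
Suppose in addition that $F=\QQ$ and that $p$ is odd. Then $\ord(\G,Y)$ divides $24(p-1)$. If $2$ and $3$ are admissible, then $\ord(\G,\cP)=p-1$ and $\ord(\G,\Omega)$ divides $p-1$.
\end{corollary}

\begin{proof}
Here $w_1(k)=p-1$, and the integers $2^2-1$ and $3^2-1$ are coprime.
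\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Some preparation is needed. Let $\cD$ be Drinfeld's space over $\CC_p$, the complement in $\mathbb P^n$ of all the $k$-rational hyperplanes. If $\G$ is a torsion free lattice in $G$, then $X_\G=\G\backslash\cD$ is a smooth projective variety \cite{Mu,Ku}. By GAGA, line bundles on $X_\G$ are the same as $\G$-equivariant line bundles on $\cD$. In particular $\cO(1)$ descends to $X_\G$, the canonical bundle is
\begin{equation}\label{canonical}
K_{X_\G}=\cO(-N),
\end{equation}
and there is a homomorphism $H^1(\G,\cO(\cD)^\times)\to\Pic(X_\G)$. It is normalized so that, if $s$ is a nowhere vanishing section over $\cD$ of an equivariant line bundle, the cocycle $\gamma s/s$ maps to that bundle.

A {\it distribution} on $\cP$ is a homomorphism $\mu:C(\cP,\ZZ)\to\ZZ$. The next lemma is the elementary half of the description of invertible functions on $\cD$ in \cite{Gek,Geh}.

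\begin{lemma}\label{integral}
To each distribution $\mu$ one can attach a nowhere vanishing section $s_\mu$ of $\cO(\mu(\1))$ over $\cD$, in such a way that
\[
s_{\mu+\mu'}=s_\mu s_{\mu'},\qquad g\cdot s_\mu\in k^\times s_{g\mu}\quad(g\in G).
\]
\end{lemma}

\begin{proof}
For $h\in\cP$, choose a linear form $l_h$ on $k^N$ of norm $1$ with kernel $h$, depending continuously on $h$. Put
\[
s_\mu=\lim\prod_U l_{h_U}^{\,\mu(U)},
\]
where $U$ runs over a clopen partition of $\cP$, $h_U\in U$, and the mesh tends to $0$. Refining the partition multiplies the product by integer powers of functions $l_{h'}/l_h$, with $h,h'$ in the same set $U$. On an affinoid in $\cD$ we have $|l_{h'}/l_h-1|\le c\,\|l_{h'}-l_h\|$, with $c$ depending only on the affinoid. For $\varepsilon<1$, the functions $f$ with $|f-1|\le\varepsilon$ form a multiplicative group. So the limit exists and has no zeros. It is plainly multiplicative in $\mu$.

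Finally $g\cdot l_h=j(g,h)\,l_{gh}$, where $j(g,\cdot):\cP\to k^\times$ is continuous. By the same argument, the products $\prod_Uj(g,h_U)^{\mu(U)}$ converge in $k^\times$.
\end{proof}

\begin{proposition}\label{root}
Let $\G$ be a torsion free lattice in $G$. Suppose that $\lambda:C(\cP,\ZZ)\to\ZZ/M\ZZ$ is a $\G$-invariant homomorphism. Then there are an integer $b\equiv\lambda(\1)\pmod M$ and a line bundle $\cL$ on $X_\G$ such that
\[
\cO(b\,w_1(k))\otimes\cL^{-M}
\]
has finite order in $\Pic(X_\G)$.
\end{proposition}

\begin{proof}
The group $C(\cP,\ZZ)$ is free abelian, so $\lambda$ lifts to a distribution $\mu$. Put $b=\mu(\1)$ and $s=s_\mu$. Invariance of $\lambda$ means that $\gamma\mu-\mu=M\mu_\gamma$ for distributions $\mu_\gamma$. These satisfy $\mu_\gamma(\1)=0$ and $\mu_{\gamma\gamma'}=\mu_\gamma+\gamma\mu_{\gamma'}$. Let $u_\gamma=s_{\mu_\gamma}\in\cO(\cD)^\times$. By Lemma \ref{integral},
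\begin{equation}\label{cocycle}
\gamma s/s=c_\gamma u_\gamma^M,\qquad u_\gamma\cdot\gamma u_{\gamma'}=z(\gamma,\gamma')\,u_{\gamma\gamma'},
\end{equation}
where $c_\gamma$ and $z(\gamma,\gamma')$ lie in $k^\times$.

Thus $z$ is a $2$-cocycle with values in $k^\times$, and $z^M$ is the coboundary of $c^{-1}$. The homomorphism $H_2(\G,\ZZ)\to k^\times$ defined by $z$ therefore takes values in the roots of unity of $k$. It is killed by $w_1=w_1(k)$. Since $\CC_p^\times$ is divisible,
\[
H^2(\G,\CC_p^\times)=\Hom(H_2(\G,\ZZ),\CC_p^\times).
\]
Hence $z^{w_1}$ is a coboundary over $\CC_p$. In other words, there are constants $d_\gamma\in\CC_p^\times$ such that $v_\gamma=d_\gamma u_\gamma^{w_1}$ is a $1$-cocycle. Let $\cL$ be the corresponding line bundle.

By (\ref{cocycle}), the cocycle $(\gamma s/s)^{w_1}v_\gamma^{-M}$ has constant values. It is a character of $\G$, and it has finite order because $\G$ has finite abelianization.
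\end{proof}

The following result limits the roots which can occur. It is proved in Section \ref{curves}.

\begin{proposition}\label{degree}
Let $\G$ be a torsion free lattice in $G$ and let $r$ be admissible for $\G$. Then there is a homomorphism $\delta:\Pic(X_\G)\to\ZZ$ with
\[
\delta(K_{X_\G})=N(r^2-1).
\]
\end{proposition}

\begin{lemma}\label{fg}
If $\G$ is a lattice in $G$, the group $\cP_\G$ is finitely generated.
\end{lemma}

\begin{proof}
The group $C(\cP,\ZZ)$ is generated by the characteristic functions of the balls of radius $q^{-j}$, $j\ge1$. These balls lie in a single $\GL_N(k)$-orbit of clopen sets. The stabilizer of a clopen set is open, $k^\times G$ has finite index in $\GL_N(k)$, and $\G\backslash G$ is compact. So this orbit is a finite union of $\G$-orbits.
\end{proof}

We turn to the three assertions of Theorem \ref{main}.

\begin{proof}[Proof of (1)]
By Lemma \ref{formal} we may take $Y=\cP$. We may also replace $\G$ by $\bG(F)\cap K_rK^r$, with $K^r$ so small that this group is torsion free. The prime $r$ is still admissible.

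By (\ref{canonical}), the homomorphism of Proposition \ref{degree} satisfies $\delta(\cO(1))=1-r^2$. Let $\lambda:\cP_\G\to\ZZ/M\ZZ$ be any homomorphism, and take $b$ and $\cL$ from Proposition \ref{root}. Since $\delta$ vanishes on elements of finite order,
\[
b\,w_1(k)(1-r^2)=M\,\delta(\cL).
\]
So $w_1(k)(r^2-1)[\1]$ lies in the kernel of every homomorphism from $\cP_\G$ to a finite cyclic group. By Lemma \ref{fg} it is zero.
\end{proof}

\begin{proof}[Proof of (2)]
Admissible primes exist, by Chebotarev's theorem. Let $g$ be the greatest common divisor of the numbers $r^2-1$, with $r$ admissible. By (1), it is enough to show that $g$ divides $w_2(F)$.

Let $\widetilde E$ be the Galois closure of $E(\zeta_g)$ over $\QQ$, and let $\chi$ be the cyclotomic character modulo $g$. Suppose that $t\in\Gal(\widetilde E/F)$ acts nontrivially on $E$. There are infinitely many primes $r$ for which $t$ is a Frobenius element. They satisfy Definition \ref{admissible}(a), and all but finitely many are admissible. Since $\chi(t)\equiv r\pmod g$, we get $\chi(t)^2=1$. Such elements $t$ generate $\Gal(\widetilde E/F)$. Therefore $\Gal(F(\zeta_g)/F)$ is killed by $2$.
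\end{proof}

\begin{proof}[Proof of (3)]
The argument is a version of \cite[Proposition 8.3]{RS}. Let $\nu$ be the $\SL_N(\cO_k)$-invariant measure on $Y$ which gives mass $1$ to each fibre of the reduction map to $Y(\FF_q)$. Its values on clopen sets lie in $\ZZ[1/q]$. For $g\in G$ the Radon--Nikodym derivative $d(g\nu)/d\nu$ is locally constant. Its values are values of the modular character of the stabilizer of a point of $Y$. They are powers of $q^N$ if $Y=\cP$, and powers of $q$ if $Y=\Omega$.

So $\nu$ induces homomorphisms
\[
\cP_\G\to\ZZ/(q^N-1)\ZZ,\qquad\Omega_\G\to\ZZ/(q-1)\ZZ.
\]
The first sends $[\1]$ to $(q^N-1)/(q-1)$, which has order $q-1$. The second sends $[\1]$ to the number of complete flags in $\FF_q^N$, which is congruent to $N!$ modulo $q-1$.
\end{proof}

\section{Supersingular curves}\label{curves}

This section proves Proposition \ref{degree}. Fix $\G$, $r$, $u$ and $O_r$ as in Definition \ref{admissible}. The existence of $\delta$ is unaffected by transport along an isomorphism of algebraically closed fields. Also, if a connected finite \'etale cover of a variety has such a homomorphism, then so does the variety itself. We use these two observations to replace $X_\G$ by a moduli space of abelian varieties.

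Let $\widetilde\bG$ be the $F$-group of unitary similitudes of $(D,*)$, and let $\BB^n$ be the complex unit ball. We need the following case of Varshavsky's theorem \cite[Main Theorem (a) and Section 2]{Va}.

\begin{theorem}[Varshavsky]\label{uniformization}
There is a division algebra $D'$ of degree $N$ over $E$, with an involution $*$ of the second kind, which is isomorphic to $(D,*)$ at every place of $F$ except $\fp$ and one real place $\tau$. It has invariant $1/N$ at $w$ and signature $(n,1)$ at $\tau$.

Let $\widetilde\bG'$ be its similitude group. Let $S$ be a compact open subgroup of $\widetilde\bG(\Ab^\fp)=\widetilde\bG'(\Ab^\fp)$, and let $S'$ be its product with the maximal compact subgroup of $\widetilde\bG'(F_\fp)$. Consider the complex Shimura variety of level $S'$, whose components are the quotients of $\BB^n$ by the groups $\widetilde\bG'(F)_+\cap aS'a^{-1}$, with $a$ a finite ad\`elic point of $\widetilde\bG'$. Under a suitable isomorphism $\CC\cong\CC_p$, one of these components becomes the quotient of $\cD$ by a subgroup of $\widetilde\bG(F)\cap S$.
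\end{theorem}

Put $\bG'=\SU(D',*)$.

\begin{lemma}\label{ball}
After transport to $\CC$, the variety $X_\G$ has a finite \'etale cover $\Pi\backslash\BB^n$, where $\Pi=\bG'(F)\cap K'_rK'^r$. Here $K'^r$ is compact and open away from $r$, and $K'_r$ is the intersection of $\bG'(F\otimes\QQ_r)$ with a $*$-stable maximal order $O'_r$ in $D'\otimes\QQ_r$.
\end{lemma}

\begin{proof}
Let $S_r$ be the group of similitudes in $O_r^\times$. Choose $S_0=S_rS_0^r$ with $\bG(F)\cap S_0\subseteq\G$. The centre $\mathbf Z$ of $\widetilde\bG$ maps by an isogeny to the torus $\mathbf T=\widetilde\bG/\bG$. So the image of $\mathbf Z(F)\cap S_0$ has finite index in the finitely generated group of $\fp$-units of $\mathbf T$. By Chevalley's theorem \cite{Ch}, this image contains all the $\fp$-units which are congruent to $1$ modulo a suitable integer prime to $pr$. It follows that if $S=S_rS^r\subseteq S_0$ and $S^r$ is small enough, then
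\[
\widetilde\bG(F)\cap S\subseteq\mathbf Z(F)\cdot\G.
\]
The component given by Theorem \ref{uniformization} is then a finite \'etale cover of $X_\G$. Shrink $S^r$ further, so that the corresponding group of automorphisms of $\BB^n$ is torsion free. Now take $\Pi=\bG'(F)\cap aS'a^{-1}$ and $O'_r=a_rO_ra_r^{-1}$.
\end{proof}

We next introduce the moduli space. Choose a $*$-homomorphism $h:\CC\to D'\otimes\RR$ which defines the complex structure of $\BB^n$, and for which $x\mapsto h(i)x^*h(i)^{-1}$ is a positive involution. By weak approximation there is $\beta\in D'$, with $\beta^*=-\beta$, which is a unit of $O'_r$ and is close to $h(i)$. Let $B=(D')^{\rm op}$ act on $D'$ by right multiplication, and give $D'$ the alternating form ${\rm tr}_{E/\QQ}{\rm Trd}(x\beta y^*)$. The lattice $O'_r$ is self-dual. This is a PEL datum of type A, unramified at $r$, in the sense of Kottwitz \cite[Section 5]{Ko}. Its group $\bH$ consists of the similitudes with rational multiplier. Write $O_B$ for the $\ZZ_{(r)}$-order of $B$ determined by $O'_r$.

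Let $\cS$ be the moduli scheme of polarized abelian varieties with $O_B$-action for this datum, of level $J_rJ^r$, where $J_r$ is the stabilizer of $O'_r$. For small $J^r$ it is smooth. It is projective because $D'$ is a division algebra. Its complex fibre is a finite union of copies of the Shimura variety of $\bH$ \cite[Sections 5 and 8]{Ko}.

\begin{lemma}\label{components}
For a suitable $J^r$, every connected component of $\cS_\CC$ is a finite \'etale cover of $\Pi\backslash\BB^n$.
\end{lemma}

\begin{proof}
Fix a level $J_rJ_0^r$. Since $\bH(\QQ_r)=\bH(\QQ)_+J_r$ \cite[Lemma 2.2.6]{Ki}, the components at this level are represented by finitely many ad\`elic points $g_i$ which are trivial at $r$. If $J^r$ is normal in $J_0^r$, each component at level $J_rJ^r$ is the quotient of $\BB^n$ by one of the groups $\bH(\QQ)_+\cap J_r\,g_iJ^rg_i^{-1}$.

An element of such a group has multiplier $1$. Its reduced norm is a unit of $E$ with all absolute values $1$, hence a root of unity. If $J^r$ is neat, this root of unity is $1$, and the element lies in $\bG'(F)$. It lies in $\Pi$ once $J^r$ is small enough.
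\end{proof}

Let $\FF$ be an algebraic closure of $\FF_r$, let $W$ be its ring of Witt vectors, and let $\sigma$ be the Frobenius automorphism of $W$. Identify $\CC$ with an algebraic closure of $W[1/r]$ in such a way that $\tau$ induces the place $u$. Then $\cS$ becomes a smooth projective scheme over $W$.

The factor of $O_B\otimes\ZZ_r$ at $u$ is $M_N(\ZZ_{r^2})$. Its involution may be taken to be the conjugate transpose, because a unimodular hermitian form over $\ZZ_{r^2}$ has an orthonormal basis. Apply the idempotent $e_{11}$ of this factor to the first de Rham cohomology of the universal abelian scheme. The result is a sum $\cH_0\oplus\cH_1$ of two bundles of rank $N$, corresponding to the two embeddings of $\ZZ_{r^2}$ in $W$. Label them so that the Hodge subbundle $\omega_0\subset\cH_0$ has rank $1$.

The polarization makes $\cH_1$ dual to $\cH_0$, and its Hodge subbundle is the annihilator of $\omega_0$. At the other embeddings of $E$ the signature is definite, so the Hodge subbundle is zero or everything. By Grothendieck--Messing theory, a first order deformation is therefore the same as a lift of the line $\omega_0$. Thus
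\begin{equation}\label{KS}
T_\cS=\Hom(\omega_0,\cH_0/\omega_0),\qquad K_\cS=\omega_0^{N}\otimes(\det\cH_0)^{-1}.
\end{equation}

The curve in the next lemma, and its description by lattices, are those of \cite{Vo,VW}. We give the construction because the exact degree is needed for all $r$, including $r=2$.

\begin{lemma}\label{fermat}
Let $\mathcal F$ be the curve $z_1^{r+1}+z_2^{r+1}+z_3^{r+1}=0$ in $\mathbb P^2_\FF$. There is a morphism $f:\mathcal F\to\cS_\FF$ such that $f^*\omega_0=\cO(r-1)$ and $f^*\det\cH_0$ is trivial.
\end{lemma}

\begin{proof}
{\it Lattices.} The basic locus of $\cS_\FF$ is nonempty \cite{ViW}. Let $A_0$ be the abelian variety at one of its points, and apply $e_{11}$ to $H^1_{\rm cris}(A_0/W)[1/r]$. This gives an isocrystal $I=I_0\oplus I_1$ with all slopes $1/2$. The operators $\sF$ and $\sV$ exchange $I_0$ and $I_1$. There is an alternating form, for which $I_0$ and $I_1$ are isotropic, with $\langle\sF x,y\rangle=\langle x,\sV y\rangle^\sigma$.

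On $I_0$, put $\theta=\sV^{-1}\sF$ and $\{x,y\}=\langle x,\sF y\rangle$. Then
\begin{equation}\label{form}
\{\theta y,x\}=-\{x,y\}^\sigma,\qquad\{\theta x,\theta y\}=\{x,y\}^{\sigma^2}.
\end{equation}
For a $W$-lattice $L\subset I_0$, let $L^\vee$ be the set of $x$ with $\{x,L\}\subseteq W$. By (\ref{form}), $L^{\vee\vee}=\theta L$. The self-dual graded lattices in $I$ are the lattices
\[
M(L)=L\oplus\sV L^\vee.
\]
Such a lattice is stable under $\sF$ and $\sV$ if and only if $rL^\vee\subseteq L\subseteq L^\vee$. In that case the Hodge filtration in degree $0$ is
\begin{equation}\label{hodge}
\sV^2L^\vee/rL=r\theta^{-1}L^\vee/rL\ \subseteq\ L/rL.
\end{equation}
Its dimension is the length of $L^\vee/L$. For the lattice of $A_0$ this length is $1$.

The operator $\theta$ is $\sigma^2$-linear of slope $0$. Its fixed vectors form a skew-hermitian space of dimension $N$ over $\QQ_{r^2}$, which spans $I_0$. Such a space is determined by the parity of the valuation of its discriminant. The parity of the relative length of $L^\vee$ and $L$ does not depend on $L$, so here it is odd. Choose a unit $\eta\in\ZZ_{r^2}$ with $\eta^\sigma=-\eta$. Since $N\ge3$, there is an orthogonal basis of $\theta$-fixed vectors $e_i$ with
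\[
\{e_i,e_i\}=r\eta\quad(i\le3),\qquad\{e_i,e_i\}=\eta\quad(i>3).
\]
Let $\Lambda$ be its $W$-span, and let $U=\Lambda^\vee/\Lambda$. In the basis $r^{-1}e_1,r^{-1}e_2,r^{-1}e_3$ of $U$, the form $r\{x,y\}$ reduces to $\eta\sum x_iy_i^r$.

{\it The family.} The lattices $M^-=\Lambda\oplus\sV\Lambda$ and $M^+=\Lambda^\vee\oplus\sV\Lambda^\vee$ are stable under $\sF$ and $\sV$. Leave the factors at the other places above $r$ unchanged. By Morita equivalence we obtain abelian varieties $A^\pm$ with $O_B$-action, each with an $r$-power quasi-isogeny to $A_0$, and an isogeny $A^+\to A^-$.

The finite flat $O_B$-stable subgroup schemes $\mathcal K$ of its kernel are parametrized by a projective scheme. Let $C$ be the reduced subscheme on which $A^+/\mathcal K$ satisfies the determinant condition and inherits from $A_0$ a polarization of degree prime to $r$. These conditions are closed \cite[Proposition 2.9 and 3.23]{RZ}. The level structure of $A_0$ is carried along by the quasi-isogenies, so there is a morphism $f:C\to\cS_\FF$.

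The $\FF$-points of $C$ correspond to the lattices $M(L)$ with
\[
\Lambda\subseteq L\subseteq L^\vee\subseteq\Lambda^\vee,\qquad{\rm length}(L^\vee/L)=1.
\]
That is, they correspond to the isotropic lines $l=L/\Lambda$ in $U$. Put $P=\theta^{-1}L^\vee/\Lambda$. If $l=[x_1:x_2:x_3]$, then (\ref{form}) shows that $P$ is the plane $\sum x_iy_i^r=0$. Writing $x_i=z_i^r$, we have
\begin{equation}\label{lP}
P=\Big\{y:\sum z_iy_i=0\Big\},\qquad l=[z_1^r:z_2^r:z_3^r],\qquad z\in\mathcal F(\FF).
\end{equation}

{\it The bundles.} The isogenies $A^+\to A^+/\mathcal K\to A^-$ induce maps of vector bundles on $C$,
\[
(\Lambda/r\Lambda)\otimes\cO_C\xrightarrow{\ \alpha\ }f^*\cH_0\xrightarrow{\ \alpha'\ }U\otimes\cO_C.
\]
On fibres these are the natural maps $\Lambda/r\Lambda\to L/rL\to\Lambda^\vee/\Lambda$. Identify $U$ with $r\Lambda^\vee/r\Lambda\subseteq\Lambda/r\Lambda$. Then, using (\ref{hodge}), at every point of $C$ we have
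\begin{equation}\label{ranks}
\ker\alpha=l,\qquad\im\alpha=\ker\alpha',\qquad\im\alpha'=l,\qquad\omega_0=\alpha(P).
\end{equation}
The ranks are constant and $C$ is reduced. So $l$ and $P=\alpha^{-1}(\omega_0)$ are subbundles of $U\otimes\cO_C$, and (\ref{ranks}) holds for the bundles. It follows that $f^*\det\cH_0$ is trivial and that $f^*\omega_0=P/l$.

By (\ref{lP}), the subbundle $P$ defines a bijective morphism $z:C\to\mathcal F$, with $\det P=z^*\cO(-1)$ and $l=z^*\cO(-r)$. Hence $f^*\omega_0=z^*\cO(r-1)$.

It remains to check that $z$ is an isomorphism. Take a tangent vector to $C$ which is killed by $z$. The crystalline structure trivializes $f^*\cH_0$ along this vector, and makes $\alpha$ constant. Since $P$ is constant, so is $\omega_0=\alpha(P)$. The deformation of $A^+/\mathcal K$ is therefore trivial. By rigidity of homomorphisms, the isogeny from $A^+$ is constant as well, and so the tangent vector is zero. Thus $z$ is proper, bijective and injective on tangent spaces. It is a closed immersion onto the reduced curve $\mathcal F$.
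\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
Let $\cS^0$ be the connected component of $\cS$ which contains $f(\mathcal F)$. It is smooth and projective over $W$, with geometrically connected fibres. There is therefore a specialization homomorphism ${\rm sp}:\Pic(\cS^0_\CC)\to\Pic(\cS^0_\FF)$, which preserves the canonical class. Put $\delta=\deg\circ f^*\circ{\rm sp}$. By (\ref{KS}) and Lemma \ref{fermat},
\[
\delta(K_{\cS^0_\CC})=N(r-1)\deg\mathcal F=N(r^2-1).
\]
By Lemmas \ref{ball} and \ref{components}, $\cS^0_\CC$ is a finite \'etale cover of the transport of $X_\G$ to $\CC$.
\end{proof}

\section{Exact and unbounded orders in rank 2}\label{rank2}

Now let $G$ be the group of rational points of any simply connected, absolutely almost simple $k$-group of $k$-rank $2$. Let $\Omega_1$ and $\Omega_2$ be the quotients of $G$ by its two standard maximal parabolic subgroups.

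\begin{proposition}\label{glue}
If $\G$ is a torsion free lattice in $G$, then
\[
\ord(\G,\Omega)=\gcd\big(\ord(\G,\Omega_1),\ord(\G,\Omega_2)\big).
\]
\end{proposition}

\begin{proof}
Let $R=C(\Omega_1,\ZZ)+C(\Omega_2,\ZZ)\subset C(\Omega,\ZZ)$. The quotient $C(\Omega,\ZZ)/R$ is the Steinberg module ${\rm St}$. By Borel and Serre \cite[Sections 5 and 6]{BS}, $\G$ is a duality group of dimension $2$ with dualizing module ${\rm St}$. Since $\G$ has property (T),
\[
H_1(\G;{\rm St})\cong H^1(\G;\ZZ)=0.
\]
So $H_0(\G;R)$ embeds in $\Omega_\G$.

The two parabolic subgroups generate $G$, so the two summands of $R$ meet in the constants. Hence $H_0(\G;R)$ is the quotient of $(\Omega_1)_\G\oplus(\Omega_2)_\G$ by the subgroup generated by $([\1],-[\1])$. Put $m_i=\ord(\G,\Omega_i)$. The element $d([\1],0)$ lies in this subgroup if and only if $d\in m_1\ZZ+m_2\ZZ$.
\end{proof}

\begin{theorem}\label{A2}
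Let $\G$ be a torsion free congruence lattice in $\SL_3(k)$, defined over $F$. Then $\ord(\G,\Omega)$ is a multiple of $q-1$ and a divisor of $w_1(k)w_2(F)$. If $F=\QQ$ and $p$ is odd, then
\[
\ord(\G,\Omega)=(p-1)d,\qquad d\mid24.
\]
If moreover $2$ and $3$ are admissible for $\G$, then $\ord(\G,\Omega)=p-1$.
\end{theorem}

\begin{proof}
Here $\Omega_1$ and $\Omega_2$ are the projective plane and its dual. The proof of Theorem \ref{main}(3) shows that $q-1$ divides both $\ord(\G,\Omega_1)$ and $\ord(\G,\Omega_2)$. Now apply Proposition \ref{glue}, Theorem \ref{main} and Corollary \ref{rational}.
\end{proof}

For the rest of this section, let $p\equiv3\pmod4$. Let $G$ be the special unitary group of the standard hermitian form on $\QQ_p(i)^4$. It has rank $2$, and its building has type $\widetilde B_2$. The spaces $\Omega_1$ and $\Omega_2$ consist of the isotropic lines and the totally isotropic planes. For odd $M>1$ prime to $p$, let $\G(M)$ be the principal congruence subgroup of level $M$ in $\SU_4(\ZZ[i,1/p])$. It is a torsion free lattice in $G$.

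\begin{theorem}\label{B2}
Let $\ell\ne p$ be an odd prime, let $\epsilon=(-1)^{(\ell-1)/2}$ and let $a\ge1$. Then
\[
\ell^{5a-3}(\ell-\epsilon)\quad\text{divides}\quad48\cdot\ord(\G(\ell^a),\Omega).
\]
In particular, every positive integer divides $\ord(\G(\ell),\Omega)$ for some prime $\ell$.
\end{theorem}

The proof uses sums of six and eight squares. Let $\kappa$ be $3$ or $4$, and let $Q(v)=v_1^2+\dots+v_{2\kappa}^2$. We recall three classical facts.

\medskip

{\bf (S1)} (Siegel; for congruence conditions see \cite{We,Sh}.) Let $\phi=\prod_\ell\phi_\ell$ be a locally constant function on $\prod_\ell\ZZ_\ell^{2\kappa}$, with $\phi_\ell=1$ for almost all $\ell$. There is a cusp form $\sum a(t)e^{2\pi itz}$ of weight $\kappa$, for some group $\G_1(M')$, such that for all $t\ge1$,
\[
\sum_{v\in\ZZ^{2\kappa},\ Q(v)=t}\phi(v)=\frac{\pi^\kappa t^{\kappa-1}}{(\kappa-1)!}\prod_\ell\rho_\ell(t,\phi_\ell)+a(t).
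\]
Here $\rho_\ell(t,\phi_\ell)=\lim_e\ell^e\int_{Q(v)\equiv t\ (\ell^e)}\phi_\ell(v)\,dv$ is the local density.

\medskip

{\bf (S2)} (Jacobi.) If $\phi=1$ then the cusp form is zero. The number $R(j)$ of integral solutions of $Q(v)=p^{2j}$ is
\[
R(j)=12\,\frac{p^{4j+2}+1}{p^2+1}\quad(\kappa=3),\qquad
R(j)=16\,\frac{p^{6j+3}-1}{p^3-1}\quad(\kappa=4).
\]

\medskip

{\bf (S3)} For a cusp form as in (S1) and for large $j$, the sequence $a(p^j)$ is a linear combination of sequences $j^e\xi^j$ with $|\xi|\ge p^{\kappa/2-1}>1$. This follows from the theory of newforms and Deligne's theorem \cite[Sections 4.5 and 4.6]{Mi}.

\medskip

Let $Y_\kappa\subset\mathbb P(\QQ_p^{2\kappa})$ be the quadric $Q=0$. Let $s_\kappa(M)$ be the number of solutions of $Q(v)=1$ in $(\ZZ/M\ZZ)^{2\kappa}$.

\begin{lemma}\label{quadric}
Let $M$ be odd and prime to $p$. Let $\G$ act on $Y_\kappa$ through elements of $\SO_{2\kappa}(\ZZ[1/p])$ which are congruent to $1$ modulo $M$. Then $s_\kappa(M)$ divides $48\cdot\ord(\G,Y_\kappa)$.
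\end{lemma}

\begin{proof}
Suppose that $d\cdot\1=\sum_i(\gamma_if_i-f_i)$ in $C(Y_\kappa,\ZZ)$. Extend each $f_i$ to a locally constant integer valued function on $\mathbb P(\QQ_p^{2\kappa})$, and regard it as a function on nonzero vectors. Then
\[
\psi=d-\sum_i(\gamma_if_i-f_i)
\]
vanishes on a neighbourhood of $Y_\kappa$.

From now on $j$ runs over the integers $j\ge0$ with $p^j\equiv1\pmod M$. Put
\[
\Sigma_j=\{v\in\ZZ[1/p]^{2\kappa}:Q(v)=p^{2j},\ v\equiv(1,0,\dots,0)\bmod M\}.
\]
This set is $\G$-invariant, it meets each compact subset of $\QQ_p^{2\kappa}$ in a finite set, and $\Sigma_j=p^j\Sigma_0$. On the support of $\psi$ the ratio $|Q(v)|_p/\|v\|_p^2$ is bounded below. So $m=\sum_{v\in\Sigma_0}\psi(v)$ is a finite sum, and $m$ is an integer. We compute $m$ by means of (S1).

Let $L=p^b\ZZ_p^{2\kappa}$, with $b\ge0$ so large that $\gamma_iL\subseteq\ZZ_p^{2\kappa}$ for all $i$. Write $\chi_L$ for its characteristic function, and put
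\[
\Phi=\sum_i(\gamma_if_i)(\chi_L-\chi_{\gamma_iL}).
\]
The function $\Phi$ is locally constant on $\ZZ_p^{2\kappa}$ and vanishes near $0$. Moreover
\[
\psi\chi_L=d\chi_L-\Phi-\sum_i\big(\gamma_i(f_i\chi_L)-f_i\chi_L\big).
\]
Sum this over $\Sigma_j$. The last term contributes nothing, by invariance of $\Sigma_j$. Since $\psi$ is unchanged by scaling, we get
\begin{equation}\label{count}
m=\sum_{v\in\Sigma_j}(d\chi_L-\Phi)(v)\qquad\text{for all large }j.
\end{equation}

Apply (S1) to the right side, with $t=p^{2j}$. The densities at primes other than $p$ do not depend on $j$. By Hensel's lemma, the congruence condition divides their product by $s_\kappa(M)$. Hence the main term for $\chi_L$ is $R(j-b)/s_\kappa(M)$. The map $Q$ is a submersion on the support of $\Phi$, so $\rho_p(p^{2j},\Phi)$ is constant for large $j$. The main term for $\Phi$ is therefore $c\,p^{(2\kappa-2)j}$, with $c$ constant. So (\ref{count}) becomes
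\[
m=\frac{d\,R(j-b)}{s_\kappa(M)}-c\,p^{(2\kappa-2)j}+a(p^{2j}).
\]

This holds for all large $j$ in an arithmetic progression. On such a progression, the constant sequence is linearly independent of the sequences $j^e\xi^j$ with $|\xi|>1$. By (S2) and (S3), comparison of the constant terms gives
\[
m\,s_3(M)=\frac{12d}{p^2+1}\quad(\kappa=3),\qquad
m\,s_4(M)=-\frac{16d}{p^3-1}\quad(\kappa=4).
\]
Since $m$ is an integer, $s_\kappa(M)$ divides $48d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B2}]
Put $M=\ell^a$ and $\G=\G(M)$, and write $(\ ,\ )$ for the hermitian form. On $\ZZ[i]^4=\ZZ^8$, the function $(v,v)$ is the sum of eight squares. Sending an isotropic vector to its $\QQ_p(i)$-span gives a continuous $\G$-map $Y_4\to\Omega_1$.

Define an antilinear involution $\star$ of $\bigwedge^2\ZZ[i]^4$ by
\[
x\wedge\star y=(x,y)\,e_1\wedge e_2\wedge e_3\wedge e_4.
\]
It commutes with $\SU_4$. Its fixed vectors are the vectors $x=y+\star y$, with $y=\sum_{j=2}^4z_j\,e_1\wedge e_j$ and $z_j\in\ZZ[i]$. They form a copy of $\ZZ^6$, on which $\frac12(x,x)$ is the sum of six squares. The group $\G$ acts on the resulting $\ZZ[1/p]^6$, trivially modulo $M$. A nonzero isotropic fixed vector $x$ over $\QQ_p$ satisfies $x\wedge x=0$, so it represents a plane in $\QQ_p(i)^4$. The orthogonal complement of this plane is represented by $\star x=x$, so the plane is totally isotropic. This gives a continuous $\G$-map $Y_3\to\Omega_2$.

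By Lemmas \ref{formal} and \ref{quadric} and Proposition \ref{glue}, the greatest common divisor of $s_3(M)$ and $s_4(M)$ divides $48\cdot\ord(\G,\Omega)$. Now
\[
s_3(\ell^a)=\ell^{5a-3}(\ell^3-\epsilon),\qquad s_4(\ell^a)=\ell^{7a-4}(\ell^4-1),
\]
and both numbers are divisible by $\ell^{5a-3}(\ell-\epsilon)$. For the last assertion, given $m\ge1$, choose $\ell\equiv1\pmod{48m}$.
\end{proof}

\begin{remark}
The index of $\G(\ell^a)$ in $\SU_4(\ZZ[i,1/p])$ is at most $\ell^{15a}$. So, for fixed $\ell$, there is a constant $c>0$ such that
\[
\ord(\G(\ell^a),\Omega)\ge c\cdot\covol(\G(\ell^a))^{1/3}\qquad(a\ge1).
\]
Thus the dependence on the covolume cannot be removed from the general theorem of \cite{R1}, even for irreducible buildings of dimension $2$.
\end{remark}

\section{The identity class in $K_0(\cA_\G)$}\label{ktheory}

The inclusion of $C(\Omega)$ in $\cA_\G$ gives a homomorphism $\varphi:\Omega_\G\to K_0(\cA_\G)$, which sends $[\1]$ to the class $[\1]_{K_0}$ of the unit. If $\G$ is torsion free and the building has dimension $2$, then $\varphi$ is injective \cite[Section 5]{R1}. The preceding results therefore apply to K-theory.

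\begin{corollary}\label{K}
If $\G$ is a congruence lattice in $\SL_{n+1}(k)$, $n\ge2$, then the order of $[\1]_{K_0}$ divides $w_1(k)w_2(k)$. Theorems \ref{A2} and \ref{B2} hold with $\ord(\G,\Omega)$ replaced by the order of $[\1]_{K_0}$.
\end{corollary}

\begin{remark}
The formula $\ord([\1]_{K_0})=(q-1)n_\fs$, suggested in \cite{R1} for $n=2$, fails for every torsion free congruence lattice in $\SL_3(k)$ of sufficiently large covolume.
\end{remark}

\begin{remark}
Suppose that $\widetilde\G<{\rm PGL}_3(k)$ acts simply transitively on the vertices of the building, and that its inverse image in $\SL_3(k)$ is a congruence lattice defined over $F$. By \cite[Propositions 8.2 and 8.3]{RS}, the order of $[\1]_{K_0}$ for $\widetilde\G$ divides $q^2-1$ and is a multiple of $(q-1)/\gcd(q-1,3)$. Theorem \ref{main} now shows that it divides $(q-1)\gcd(q+1,w_2(F))$. So the value conjectured by Robertson and Steger is correct for $\widetilde\G$ at every prime which does not divide $w_2(F)$. Their conjecture is not settled here in general.
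\end{remark}

\begin{example}
Let $E=\QQ(\sqrt{-19})$, in which $2$ and $3$ are inert. Let $p$ be a prime which splits in $E$, such as $5$, $7$ or $11$. For $M>1$ prime to $6p$, let $\G$ be the principal congruence subgroup of level $M$ in $\SU_3(\cO_E[1/p])$, for the standard hermitian form. This is a torsion free lattice in $\SL_3(\QQ_p)$. The primes $r=2,3$ are admissible, with $O_r=M_3(\cO_E\otimes\ZZ_r)$. Hence
\[
\ord([\1]_{K_0})=p-1
\]
for every such $M$, although the covolume of $\G$ tends to infinity with $M$.
\end{example}

\begin{example}
For comparison, let $\G$ be the principal congruence subgroup of level $5^a$ in $\SU_4(\ZZ[i,1/3])$. By Theorem \ref{B2} and Corollary \ref{K}, the order of $[\1]_{K_0}$ is divisible by $5^{5a-3}$.
\end{example}

\begin{thebibliography}{ViW}

\bibitem[BS]{BS} A. Borel and J.-P. Serre, Cohomologie d'immeubles et de groupes $S$-arithm\'etiques, {\it Topology} {\bf 15} (1976), 211--232.

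\bibitem[Ch]{Ch} C. Chevalley, Deux th\'eor\`emes d'arithm\'etique, {\it J. Math. Soc. Japan} {\bf 3} (1951), 36--44.

\bibitem[dSG]{dSG} E. de Shalit and E. Z. Goren, Supersingular curves on Picard modular surfaces modulo an inert prime, arXiv:1607.04170.

\bibitem[Geh]{Geh} L. Gehrmann, Invertible analytic functions on Drinfeld symmetric spaces and universal extensions of Steinberg representations, arXiv:2012.07402.

\bibitem[Gek]{Gek} E.-U. Gekeler, Invertible functions on non-archimedean symmetric spaces, arXiv:1904.00844.

\bibitem[Hi]{Hi} R. M. Hill, Fractional weight multiplier systems on $\SU(d,1)$, arXiv:2108.04538.

\bibitem[KR]{KR} O. King and G. Robertson, On the K-theory of boundary $C^*$-algebras of $\widetilde A_2$ groups, arXiv:1104.4416.

\bibitem[Ki]{Ki} M. Kisin, Integral models for Shimura varieties of abelian type, {\it J. Amer. Math. Soc.} {\bf 23} (2010), 967--1012.

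\bibitem[Ko]{Ko} R. E. Kottwitz, Points on some Shimura varieties over finite fields, {\it J. Amer. Math. Soc.} {\bf 5} (1992), 373--444.

\bibitem[Ku]{Ku} A. Kurihara, Construction of $p$-adic unit balls and the Hirzebruch proportionality, {\it Amer. J. Math.} {\bf 102} (1980), 565--648.

\bibitem[Ma]{Ma} G. A. Margulis, {\it Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[Mi]{Mi} T. Miyake, {\it Modular Forms}, Springer, 1989.

\bibitem[Mu]{Mu} G. A. Mustafin, Nonarchimedean uniformization, {\it Math. USSR Sbornik} {\bf 34} (1978), 187--214.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, {\it Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[PrR]{PrR} G. Prasad and A. Rapinchuk, Computation of the metaplectic kernel, {\it Publ. Math. IH\'ES} {\bf 84} (1996), 91--187.

\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, {\it Period Spaces for $p$-divisible Groups}, Ann. of Math. Studies 141, Princeton, 1996.

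\bibitem[R0]{R0} G. Robertson, Torsion in K-theory for boundary actions on affine buildings of type $\widetilde A_n$, arXiv:math/0011192.

\bibitem[R1]{R1} G. Robertson, Torsion in boundary coinvariants and K-theory for affine buildings, arXiv:math/0501330.

\bibitem[RS]{RS} G. Robertson and T. Steger, Asymptotic K-theory for groups acting on $\widetilde A_2$ buildings, {\it Canad. J. Math.} {\bf 53} (2001), 809--833.

\bibitem[Sh]{Sh} G. Shimura, Inhomogeneous quadratic forms and triangular numbers, {\it Amer. J. Math.} {\bf 126} (2004), 191--214.

\bibitem[ST]{ST} M. Stover and D. Toledo, Residual finiteness for central extensions of lattices in ${\rm PU}(n,1)$ and negatively curved projective varieties, arXiv:2108.12404.

\bibitem[Va]{Va} Y. Varshavsky, $p$-adic uniformization of unitary Shimura varieties, {\it Publ. Math. IH\'ES} {\bf 87} (1998), 57--119.

\bibitem[Vd]{Vd} A. Vdovina, K-theory of some $C^*$-algebras and buildings, arXiv:math/0607796.

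\bibitem[ViW]{ViW} E. Viehmann and T. Wedhorn, Ekedahl--Oort and Newton strata for Shimura varieties of PEL type, {\it Math. Ann.} {\bf 356} (2013), 1493--1550.

\bibitem[Vo]{Vo} I. Vollaard, The supersingular locus of the Shimura variety for ${\rm GU}(1,s)$, {\it Canad. J. Math.} {\bf 62} (2010), 668--720.

\bibitem[VW]{VW} I. Vollaard and T. Wedhorn, The supersingular locus of the Shimura variety of ${\rm GU}(1,n-1)$ II, {\it Invent. Math.} {\bf 184} (2011), 591--627.

\bibitem[We]{We} A. Weil, Sur la formule de Siegel dans la th\'eorie des groupes classiques, {\it Acta Math.} {\bf 113} (1965), 1--87.

\end{thebibliography}

\end{document}
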